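\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Euler form and Blair's conjecture for contact metric manifolds of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blair conjectured that a contact metric manifold of nonpositive sectional curvature is three-dimensional and flat. The conjecture is proved for all closed manifolds of dimensions three, five and seven, and for closed manifolds of any dimension whose CR structure is integrable. In dimension three it is also proved for complete manifolds with sectional curvature between $-3$ and $0$. The proofs rest on a divergence formula for the Euler form of the contact distribution. In the noncompact case this formula is combined with the Gauss--Bonnet theorem on the level sets of a harmonic function.

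\medskip
\noindent{\it Key words:} contact metric manifold, nonpositive curvature, Euler class, harmonic function.
\end{abstract}

\section{Introduction}

Let $(M^{2n+1},\eta)$ be a connected contact manifold with Reeb field $\xi$ and contact distribution $\D=\ker\eta$. Recall that a Riemannian metric $g=\ip{\cdot}{\cdot}$ is {\it associated} with $\eta$ if there is a field of endomorphisms $\phi$ such that
\begin{equation}\label{assoc}
\eta=\ip{\xi}{\cdot},\qquad d\eta(X,Y)=2\ip{X}{\phi Y},\qquad \phi^2=-I+\eta\otimes\xi .
\end{equation}
Here $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. The triple $(M,\eta,g)$ is called a {\it contact metric manifold}. For example, the Euclidean metric of $\R^3$ is associated with $\cos 2z\,dx+\sin 2z\,dy$, and this structure descends to a torus.

D.~Blair \cite{Bl1} showed that an associated metric cannot be flat if $n\geq2$, and Z.~Olszak \cite{Ol} showed that in these dimensions its curvature cannot be any constant other than $1$. Blair proposed the following (see \cite[Chapter 7]{Bl2} and \cite{Kr}).

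\begin{conjecture}\label{conj}
A contact metric manifold of nonpositive sectional curvature is three-dimensional and flat.
\end{conjecture}

Some global hypothesis is needed, since V.~Krouglov \cite{Kr} found a local counterexample in dimension three. He also proved the conjecture for closed 3-manifolds on which $\D$ does not split into line fields. Strictly negative curvature is excluded on closed manifolds by the work of A.~Zeghib \cite{Ze}, and the homogeneous case was treated by A.~Lotta \cite{Lo}. J.~Etnyre, R.~Komendarczyk and P.~Massot \cite{EKM} proved that a complete three-dimensional counterexample would be universally tight. As far as we know, the conjecture for closed manifolds has remained open in every dimension, including dimension three.

Our use of harmonic level sets in the noncompact case comes from the work of D.~Bolotov \cite{Bo} on foliations of bounded mean curvature. He pairs the Euler class of the tangent planes with a 1-form and computes the pairing from the singular points of an auxiliary tangent field. The geometric hypotheses limit the number of unfavourable singular points. What remains is compared with the scalar curvature by D.~Stern's inequality \cite{St} for the level sets of a harmonic map.

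We compute a similar pairing for a nonintegrable plane field. The 1-form is $\eta$, and the auxiliary field is an eigenfield of the Lie derivative $\mathcal L_\xi\phi$. As in \cite{Kr}, nonpositive curvature leaves it no singular points, so the Euler form is exact. Since $\eta$ is not closed, the pairing still carries information: it measures the rotation of the auxiliary field along $\xi$. In higher dimensions we use the Euler form of the complex determinant line of $\D$. On a noncompact 3-manifold the same computation gives a spectral bound for the scalar curvature, to which Stern's inequality can be applied. The result is as follows.

\begin{theorem}[Main theorem]\label{main}
Let $(M^{2n+1},\eta,g)$ be a complete contact metric manifold with sectional curvature $K\leq0$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item $M$ is closed and $\dim M\leq7$;
\item $M$ is closed and the CR structure $(\D,\phi)$ is integrable;
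\item $M$ is closed and $K\geq-\frac{1+\sqrt5}{2}$ on all planes containing $\xi$;
\item $\dim M=3$, $K$ is bounded below, and $\Ric(\xi,\xi)\geq-6$;
\item $\dim M=3$ and the balls $B(o,r)$ about some point $o$ have volume $O(r^3)$.
\end{enumerate}
Then $\dim M=3$ and $g$ is flat.
\end{theorem}

Together with Bieberbach's theorem this gives the following.

\begin{corollary}
A closed contact 3-manifold with an associated metric of nonpositive curvature is finitely covered by the torus. On a closed contact manifold of dimension five or seven, every associated metric has a plane of positive curvature.
\end{corollary}

\begin{remark}
Condition 4 holds if $\dim M=3$ and $-3\leq K\leq0$. The numbers in conditions 3 and 4 refer to the normalization \eqref{assoc}. Replacing the factor $2$ in \eqref{assoc} by another constant, as in \cite{EKM}, amounts to a rescaling and does not affect conditions 1, 2 and 5.
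\end{remark}

\begin{remark}
We do not settle Conjecture \ref{conj} for all closed manifolds of dimension at least nine (see Remark \ref{nine}), nor for all complete 3-manifolds.
\end{remark}

\section{Background material}

\subsection{Contact metric structures}

We write $R(X,Y,Z,T)=\ip{R(X,Y)Z}{T}$, with the sign for which $K(X,Y)=R(X,Y,Y,X)$ on orthonormal pairs. The scalar curvature is denoted by $\tau$.

The following facts can be found in \cite[Chapters 6 and 7]{Bl2}. The operator $h=\frac12\mathcal L_\xi\phi$ is symmetric, anticommutes with $\phi$ and annihilates $\xi$. Moreover,
\begin{equation}\label{B}
BX:=\nabla_X\xi=-\phi X-\phi hX,\qquad \nabla_\xi\phi=0 .
\end{equation}
For $X,Y\in\D$ we have
\begin{gather}
R(X,\xi)\xi=X-h^2X+\phi(\nabla_\xi h)X,\label{jac}\\
(\nabla_X\phi)Y+(\nabla_{\phi X}\phi)\phi Y=2\ip XY\xi.\label{qk}
\end{gather}
Throughout, $E_1,\dots,E_{2n}$ denotes an orthonormal basis of $\D$. Taking the trace of \eqref{qk} gives
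\begin{equation}\label{divphi}
\sum_i(\nabla_{E_i}\phi)E_i=2n\,\xi .
\end{equation}

Let $\nabla'$ be the connection in $\D$ obtained by projecting $\nabla$, so that $\nabla_XZ=\nabla'_XZ-\ip{BX}{Z}\xi$. For $Z,T\in\D$ its curvature satisfies the Gauss equation
\begin{equation}\label{gauss}
R'(X,Y,Z,T)=R(X,Y,Z,T)+\ip{BY}{Z}\ip{BX}{T}-\ip{BX}{Z}\ip{BY}{T}.
\end{equation}
Let us set
$$
N_X=\nabla'_X(\phi|_\D),\qquad |N|^2=\sum_{i,j}|N_{E_i}E_j|^2 .
$$
The operator $N_X$ is skew-symmetric and anticommutes with $\phi$. By \eqref{qk},
\begin{equation}\label{N}
N_{\phi X}=N_X\phi\qquad (X\in\D).
\end{equation}
By a theorem of S.~Tanno \cite{Ta}, the CR structure $(\D,\phi)$ is integrable if and only if $N=0$.

\subsection{Two scalar curvatures of the contact distribution}

Let us denote
$$
s=\sum_{i,j}R(E_i,E_j,E_j,E_i),\qquad s^*=\sum_{i,j}R(E_i,E_j,\phi E_j,\phi E_i).
$$
Replacing the basis $E_j$ by $\phi E_j$, and then using the first Bianchi identity, we get
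\begin{equation}\label{star}
\sum_{i,j}R(E_i,\phi E_j,\phi E_i,E_j)=s^*,\qquad
\sum_{i,j}R(E_i,\phi E_i,\phi E_j,E_j)=2s^*.
\end{equation}

The next identity is due to Olszak. It is the Weitzenb\"ock formula for the form $d\eta$, which has constant length.

\begin{theorem}[\cite{Ol}; see also {\cite[Chapter 7]{Bl2}}]
On every contact metric manifold
$$
s^*-\tau+4n^2=\tr h^2+\tfrac12\bigl(|\nabla\phi|^2-4n\bigr).
$$
\end{theorem}

By \eqref{jac} we have $\tau=s+2\Ric(\xi,\xi)=s+4n-2\tr h^2$. By \eqref{B} we have $|\nabla\phi|^2=|N|^2+2|B|^2=|N|^2+4n+2\tr h^2$. Hence the identity can be written as
\begin{equation}\label{ols}
s^*-s=\tfrac12|N|^2-4n(n-1).
\end{equation}

The following lemma uses M.~Berger's classical averaging of the holomorphic sectional curvature.

\begin{lemma}\label{berger}
If $K\leq0$, then $s+s^*\leq0$.
\end{lemma}

\begin{proof}
Let us average the inequality $R(X,\phi X,\phi X,X)\leq0$ over $X=\sum x_iE_i$ with respect to the standard Gaussian measure. The mean of $x_ix_jx_kx_l$ is $\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$, so \eqref{star} gives $s+3s^*\leq0$. Also $s\leq0$. Therefore $3(s+s^*)=2s+(s+3s^*)\leq0$.
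\end{proof}

\subsection{Harmonic functions and their level sets}\label{green}

In this subsection $M$ is a complete simply connected Riemannian 3-manifold with $K\leq0$. Let $G$ be its minimal positive Green function with pole $o$, normalized by $\Delta G=-\delta_o$, and let $\rho=|\nabla G|$. By the Laplacian comparison theorem, $G$ exists and $G\leq1/(4\pi r)$, where $r$ is the distance to $o$. Thus $G:M\setminus\{o\}\to(0,\infty)$ is proper. The integral of $\rho$ over every regular level set $\Sigma_t=G^{-1}(t)$ equals one, so the coarea formula gives
\begin{equation}\label{flux}
\int_M\psi(G)\rho^2=\int_0^\infty\psi(t)\,dt\qquad(\psi\geq0).
\end{equation}
If $K$ is bounded below, the gradient estimate of Cheng and Yau \cite{CY} provides a constant $C_0$ such that
\begin{equation}\label{CY}
\rho\leq C_0G\quad\text{on }\{G\leq1\}.
\end{equation}

\begin{remark}\label{conn}
Every regular level set is connected, and hence $\chi(\Sigma_t)\leq2$. Indeed, by the maximum principle $\{G>t\}\cup\{o\}$ is connected and $\{G<t\}$ has no bounded component. So $\Sigma_t$ divides $M\cong\R^3$ into exactly two parts.
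\end{remark}

We need Stern's inequality with a weight, as used by O.~Munteanu and J.~Wang \cite{MW1,MW2}. We include the argument for completeness.

\begin{theorem}[\cite{St,MW1}]\label{stern}
For every smooth function $\psi\geq0$ with compact support in $(0,\infty)$,
\begin{equation}\label{St}
\int_{\{\rho>0\}}\psi(G)\Bigl(\frac34\frac{|\nabla\rho|^2}{\rho}+\frac12\tau\rho\Bigr)
\leq\int_M\psi''(G)\rho^3+4\pi\int_0^\infty\psi\,dt .
\end{equation}
\end{theorem}

\begin{proof}
Where $\rho>0$, the Bochner formula and the Gauss equation give Stern's identity
$$
\Delta\rho=\frac{|\nabla^2G|^2}{2\rho}+\frac12\tau\rho-K_\Sigma\rho ,
$$
where $K_\Sigma$ is the Gaussian curvature of the level set. Since $G$ is harmonic, $|\nabla^2G|^2\geq\frac32|\nabla\rho|^2$.

Let us put $\rho_\e=\sqrt{\rho^2+\e}$. By the Bochner formula, $\Delta\rho_\e\geq-C\rho$ on the support of $\psi(G)$, with $C$ independent of $\e$. Integration by parts gives
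$$
\int_M\psi(G)\Delta\rho_\e=\int_M\psi''(G)\rho^2\rho_\e .
$$
Let $A$ be an open set containing the critical values of $G$. We let $\e\to0$, using the lower bound on $G^{-1}(A)$ and Stern's identity outside it. By the coarea formula, the Gauss--Bonnet theorem and Remark \ref{conn},
$$
\int_{\{G\notin A\}}\psi(G)\Bigl(\frac34\frac{|\nabla\rho|^2}{\rho}+\frac12\tau\rho\Bigr)
\leq\int_M\psi''(G)\rho^3+4\pi\int_0^\infty\psi\,dt+C\int_{\{G\in A\}}\psi(G)\rho .
$$
The critical values form a closed set of measure zero. Letting $A$ decrease to this set, we obtain \eqref{St}.
\end{proof}

\section{Preliminary results}

Throughout this section $M$ is a contact metric manifold with $K\leq0$.

\subsection{A primitive of the Euler form}

The operator $\phi\nabla_\xi h$ anticommutes with $\phi$. Hence \eqref{jac} gives, for a unit vector $X\in\D$,
\begin{equation}\label{sum}
K(\xi,X)+K(\xi,\phi X)=2\bigl(1-|hX|^2\bigr).
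\end{equation}
It follows that the eigenvalues of $h|_\D$ are $\pm\lambda_1,\dots,\pm\lambda_n$ with all $\lambda_a\geq1$. The eigenspaces with positive eigenvalues therefore span a smooth subbundle $\D^+$ of rank $n$, and $\D$ is the orthogonal sum of $\D^+$ and $\phi\D^+$.

\begin{definition}
For a local orthonormal frame $e_1,\dots,e_n$ of $\D^+$ let us put $f_a=\phi e_a$. We define a 1-form $\beta$ and a section $W$ of $\D$ by
$$
\beta(X)=\sum_a\ip{\nabla_Xe_a}{f_a},\qquad \ip WX=\beta(\phi X).
$$
\end{definition}

Since $\D^+\perp\phi\D^+$, an orthogonal change of the frame does not change $\beta$. So $\beta$ and $W$ are smooth and globally defined. When computing at a point, we choose the frame so that $he_a=\lambda_ae_a$ at this point. There \eqref{B} reads
\begin{equation}\label{Be}
Be_a=-(1+\lambda_a)f_a,\qquad Bf_a=(1-\lambda_a)e_a .
\end{equation}

Up to a constant factor, $d\beta$ is the Euler form of the complex determinant line of $\D$. On an almost K\"ahler manifold the trace of the corresponding form is known to be a multiple of $s+s^*$ (see \cite[Chapter 10]{Bl2}). In our setting there are additional terms, and the proof of Theorem \ref{main} depends on their signs.

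\begin{proposition}\label{formula}
Let $F_n(\lambda)=n-1+(\lambda^2-1)\bigl(1-\frac n\lambda\bigr)$. Then
\begin{equation}\label{div}
\Div W=-\frac{s+s^*}{4}-n\sum_a\frac{K(\xi,e_a)}{\lambda_a}+\sum_aF_n(\lambda_a).
\end{equation}
\end{proposition}

\begin{proof}
By the definition of $W$, \eqref{B} and \eqref{divphi},
\begin{equation}\label{d1}
\Div W=\sum_i(\nabla_{E_i}\beta)(\phi E_i)+2n\beta(\xi)=\sum_bd\beta(e_b,f_b)+2n\beta(\xi).
\end{equation}

{\it Step 1. The rotation along $\xi$.}
Differentiating the identity $\ip{he_a}{f_a}=0$, we find $\ip{(\nabla_\xi h)e_a}{f_a}=2\lambda_a\ip{\nabla_\xi e_a}{f_a}$. By \eqref{jac} the left-hand side equals $1-\lambda_a^2-K(\xi,e_a)$. Thus
\begin{equation}\label{d2}
2\beta(\xi)=\sum_a\frac{1-\lambda_a^2-K(\xi,e_a)}{\lambda_a}.
\end{equation}

{\it Step 2. The Euler form.}
Let $\omega_X$ be the connection matrix of $\nabla'$ in the frame $(e_a,f_a)$, regarded as a skew-symmetric endomorphism of $\D$. Then
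\begin{align*}
d\beta(X,Y)&=\sum_a\Bigl(R'(X,Y,e_a,f_a)+\ip{\omega_Ye_a}{\omega_Xf_a}-\ip{\omega_Xe_a}{\omega_Yf_a}\Bigr)\\
&=\sum_aR'(X,Y,e_a,f_a)-\tr(\omega_Y\omega_X\phi).
\end{align*}
Let us write $\omega=\omega^++\omega^-$, where $\omega^+$ commutes and $\omega^-$ anticommutes with $\phi$. Transposition shows that $\tr(\omega_Y^+\omega_X^+\phi)=0$. The mixed products anticommute with $\phi$, so they are traceless as well. The matrix of $\phi$ in our frame is constant, hence $N_X=[\omega_X,\phi]=2\omega_X^-\phi$ and $N_YN_X=4\omega_Y^-\omega_X^-$. Consequently
\begin{equation}\label{euler}
d\beta(X,Y)=\sum_aR'(X,Y,e_a,f_a)-\tfrac14\tr(N_YN_X\phi).
\end{equation}

{\it Step 3. The trace of the Euler form.}
By \eqref{gauss}, \eqref{Be} and \eqref{star},
$$
\sum_{a,b}R'(e_b,f_b,e_a,f_a)=-\frac{s^*}{2}+\sum_a(\lambda_a^2-1).
$$
By \eqref{N} we have $\tr(N_{f_b}N_{e_b}\phi)=\tr N_{e_b}^2=-|N_{e_b}|^2$ and $\sum_b|N_{e_b}|^2=\frac12|N|^2$. Substituting in \eqref{euler} and using \eqref{ols}, we get
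\begin{equation}\label{d3}
\begin{split}
\sum_bd\beta(e_b,f_b)&=-\frac{s^*}{2}+\frac{|N|^2}{8}+\sum_a(\lambda_a^2-1)\\
&=-\frac{s+s^*}{4}+n(n-1)+\sum_a(\lambda_a^2-1).
\end{split}
\end{equation}
Formulas \eqref{d1}, \eqref{d2} and \eqref{d3} give \eqref{div}.
\end{proof}

From Lemma \ref{berger} we obtain the following corollary.

\begin{corollary}\label{general}
$\Div W\geq\sum_aF_n(\lambda_a)$.
\end{corollary}

In the integrable case there is a better bound.

\begin{corollary}\label{CR}
If $N=0$, then
$$
\Div W\geq\sum_a\frac{\lambda_a+1}{\lambda_a}\Bigl((\lambda_a-1)^2+(n-1)(\lambda_a+1)\Bigr).
$$
\end{corollary}

\begin{proof}
The curvature of $\nabla'$ now commutes with $\phi$. For $a\neq b$ let us put $r_{ab}=R(e_a,e_b,f_b,f_a)=R(f_a,f_b,e_b,e_a)$. By \eqref{gauss} and \eqref{Be},
\begin{align*}
K(e_a,e_b)&=R'(e_a,e_b,e_b,e_a)=R'(e_a,e_b,f_b,f_a)=r_{ab}+(1+\lambda_a)(1+\lambda_b),\\
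K(f_a,f_b)&=R'(f_a,f_b,f_b,f_a)=R'(f_a,f_b,e_b,e_a)=r_{ab}+(1-\lambda_a)(1-\lambda_b).
\end{align*}
Hence $K(f_a,f_b)=K(e_a,e_b)-2(\lambda_a+\lambda_b)\leq-2(\lambda_a+\lambda_b)$. Summing over ordered pairs gives $s\leq-4(n-1)\sum_a\lambda_a$. By \eqref{ols},
$$
-\frac{s+s^*}{4}=-\frac s2+n(n-1)\geq(n-1)\sum_a(2\lambda_a+1).
$$
It remains to substitute this in \eqref{div} and to use the identity
$$
F_n(\lambda)+(n-1)(2\lambda+1)=\frac{\lambda+1}{\lambda}\bigl((\lambda-1)^2+(n-1)(\lambda+1)\bigr).
$$
\end{proof}

\subsection{Weighted inequalities in dimension three}

Let $n=1$. We write $e,f,\lambda$ for $e_1,f_1,\lambda_1$. The function $\lambda$ is smooth. Let us denote
$$
\kappa=-K(e,f)\geq0,\qquad \mu=\lambda^2-1\geq0 .
$$
Then $s=s^*=-2\kappa$, and \eqref{sum} and \eqref{div} give
\begin{gather}
\Ric(\xi,\xi)=-2\mu,\qquad \tau=-2\kappa-4\mu,\label{tau}\\
\Div W=\kappa-\frac{K(\xi,e)}{\lambda}+\mu\Bigl(1-\frac1\lambda\Bigr)\geq\kappa+\mu\Bigl(1-\frac1\lambda\Bigr).\label{div3}
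\end{gather}
To use \eqref{div3} on a noncompact manifold we need an estimate of $W$ itself. Let $\nabla'\lambda$ be the projection of $\nabla\lambda$ to $\D$.

\begin{lemma}\label{U}
The field $U=\nabla'\lambda+2\lambda W$ satisfies $|U|^2\leq2\mu\kappa$.
\end{lemma}

\begin{proof}
We have $\nabla'_Xe=\beta(X)f$, $\nabla'_Xf=-\beta(X)e$ and $W=\beta(f)e-\beta(e)f$. The formulas \eqref{Be} now hold on the whole domain of the frame. Substituting them in $R(X,Y)\xi=(\nabla_XB)Y-(\nabla_YB)X$, we find
\begin{align*}
R(e,f,\xi,e)&=-e(\lambda)-2\lambda\beta(f)=-\ip Ue,\\
R(f,e,\xi,f)&=-f(\lambda)+2\lambda\beta(e)=-\ip Uf.
\end{align*}
For every $X$ the symmetric form $R(X,\cdot,\cdot,X)$ is negative semidefinite. By the Cauchy--Schwarz inequality,
$$
\ip Ue^2\leq K(e,f)K(e,\xi),\qquad \ip Uf^2\leq K(e,f)K(f,\xi).
$$
Adding these inequalities and using \eqref{sum} proves the lemma.
\end{proof}

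\begin{corollary}\label{flat}
If $\lambda\equiv1$, then $g$ is flat.
\end{corollary}

\begin{proof}
Lemma \ref{U} gives $W=0$. Then $\kappa=0$ by \eqref{div3}, and $\tau=0$ by \eqref{tau}. Since $K\leq0$, all sectional curvatures vanish.
\end{proof}

Let $Y$ be a smooth vector field, $c$ a positive continuous function and $u$ a Lipschitz function with compact support. Integrating by parts and completing the square, we have
\begin{equation}\label{hardy}
\int_M\Bigl(\Div Y-\frac{|Y|^2}{c}\Bigr)u^2\leq\int_Mc\,|\nabla u|^2 .
\end{equation}

\begin{proposition}\label{weight}
Let $v=v(\lambda)$ be a smooth positive function on $[1,\infty)$ with $v'>0$. Then every Lipschitz function $u$ with compact support satisfies
\begin{equation}\label{H}
\int_M\left[\Bigl(\frac1v-\frac{\mu v'}{2\lambda v^2}\Bigr)\kappa+\frac\mu v\Bigl(1-\frac1\lambda\Bigr)\right]u^2
\leq\int_M\frac{|\nabla u|^2}{\lambda v'} .
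\end{equation}
\end{proposition}

\begin{proof}
Let us take $Y=W/v$ and $c=1/(\lambda v')$ in \eqref{hardy}. Since $W(\lambda)=\ip UW-2\lambda|W|^2$,
$$
\Div Y-\frac{|Y|^2}{c}=\frac{\Div W}{v}+\frac{v'}{v^2}\bigl(\lambda|W|^2-\ip UW\bigr)
\geq\frac{\Div W}{v}-\frac{v'|U|^2}{4\lambda v^2}.
$$
Now \eqref{H} follows from \eqref{div3} and Lemma \ref{U}.
\end{proof}

We use two choices of $v$. The first gives an $L^p$ estimate of the kind introduced by Schoen, Simon and Yau \cite{SSY}.

\begin{corollary}\label{parab}
Suppose there are Lipschitz functions $\theta_j:M\to[0,1]$ with compact support such that $\theta_j\to1$ pointwise and $\int_M|\nabla\theta_j|^3\to0$. Then $g$ is flat.
\end{corollary}

\begin{proof}
Let us take $v=\sqrt{\mu+\e}$, so that $v'=\lambda/v$. The coefficient of $\kappa$ in \eqref{H} is $\frac1v-\frac{\mu}{2v^3}>0$, and we drop this term. Note that $1-\frac1\lambda=\frac{\mu}{\lambda(\lambda+1)}\geq\frac{\mu}{2\lambda^2}$. Putting $u=\theta_j^{3/2}$ and letting $\e\to0$, we get
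$$
I_j:=\int_M\frac{\mu^{3/2}\theta_j^3}{\lambda^2}
\leq\frac92\int_M\frac{\mu^{1/2}\theta_j|\nabla\theta_j|^2}{\lambda^2}
\leq\frac92\,I_j^{1/3}\Bigl(\int_M|\nabla\theta_j|^3\Bigr)^{2/3},
$$
by H\"older's inequality and $\lambda\geq1$. Hence $I_j\to0$, and $\mu\equiv0$ by Fatou's lemma. Corollary \ref{flat} completes the proof.
\end{proof}

The second choice bounds the scalar curvature in the spectral sense.

\begin{corollary}\label{spec}
If $\Ric(\xi,\xi)\geq-6$, then every Lipschitz function $u$ with compact support satisfies
\begin{equation}\label{sp}
\int_M|\tau|u^2\leq8\log2\int_M|\nabla u|^2 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{tau} we have $\lambda\leq2$. Let us take $v=\log\lambda+\e$ with $0<\e\leq1-\log2$. Then $\lambda v'=1$, $v\leq1$ and $\mu/\lambda^2\leq1-\exp(-2v)$. So the coefficient of $\kappa$ in \eqref{H} is at least
$$
\frac{2v-1+\exp(-2v)}{2v^2}=\int_0^12(1-t)\exp(-2vt)\,dt\geq\exp\Bigl(-\frac{2v}{3}\Bigr)>\frac12,
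$$
by Jensen's inequality. For $1<\lambda\leq2$ we also have
$$
\frac{1-1/\lambda}{\log\lambda}=\int_0^1\lambda^{-t}dt\geq\frac1{2\log2}.
$$
Letting $\e\to0$ in \eqref{H}, we obtain
$$
\int_M\Bigl(\frac\kappa2+\frac{\mu}{2\log2}\Bigr)u^2\leq\int_M|\nabla u|^2 .
$$
Since $|\tau|=2\kappa+4\mu$ and $4\log2>2$, this implies \eqref{sp}.
\end{proof}

\begin{remark}
What matters in \eqref{sp} is that $8\log2<6$. On hyperbolic 3-space the same inequality holds with the constant $6$, and this value is the threshold in the work of Munteanu and Wang \cite{MW2} on the bottom of the spectrum.
\end{remark}

\section{Proof of Main Theorem}

\subsection{Closed manifolds}

Let $M$ be closed. The Riemannian measure needs no orientation, and $\int_M\Div W=0$.

If $n=1$, then
$$
F_1(\lambda)=\frac{(\lambda-1)^2(\lambda+1)}{\lambda}\geq0 .
$$
Corollary \ref{general} forces $\lambda\equiv1$, and $g$ is flat by Corollary \ref{flat}.

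Let $n\geq2$. We show that each of the conditions 1--3 implies $\Div W>0$ everywhere, which is impossible.

{\it Condition 1.} Let us put $y=\lambda-1\geq0$. Then $\lambda F_3(\lambda)=y^3-2y+2$. This is positive at $y=0$, and it is positive for $y>0$ because $y^3+1+1\geq3y$. The function $F_n$ is affine in $n$, so $F_2=\frac12(F_1+F_3)$ is positive on $[1,\infty)$ as well. It remains to apply Corollary \ref{general}.

{\it Condition 2.} The claim follows from Corollary \ref{CR}.

{\it Condition 3.} By \eqref{sum} we have $\lambda_a^2\leq\frac{3+\sqrt5}{2}$, that is, $\lambda_a\leq\frac{1+\sqrt5}{2}$. Hence $1-\lambda_a+\lambda_a^{-1}\geq0$ and
$$
F_n(\lambda_a)=F_2(\lambda_a)+(n-2)\bigl(1-\lambda_a+\lambda_a^{-1}\bigr)>0 .
$$
Again Corollary \ref{general} applies.

\begin{remark}\label{nine}
We have $F_4(5/2)=-3/20$. This is why condition 1 stops at dimension seven.
\end{remark}

\subsection{Complete three-dimensional manifolds}

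By Corollary \ref{parab}, it is enough to construct cutoff functions whose gradients tend to zero in $L^3$.

Suppose that condition 5 holds. Let $\theta_j$ equal $1$ on $B(o,j)$, equal $2-\log r/\log j$ on $B(o,j^2)\setminus B(o,j)$, and vanish elsewhere. Summing over dyadic annuli gives $\int_M|\nabla\theta_j|^3=O((\log j)^{-2})$, so $g$ is flat.

Suppose now that condition 4 holds. Passing to the universal cover, we may assume that $M$ is simply connected. We use the notation of subsection \ref{green}.

\begin{lemma}\label{ode}
For every smooth function $p$ with compact support in $(0,\infty)$,
\begin{equation}\label{P}
\int_M\Bigl(\frac{p^2}{20\,G^2}+pp''-2p'^2\Bigr)\rho^3\leq4\pi\int_0^\infty p^2\,dt,
\end{equation}
where on the left $p,p',p''$ are evaluated at $G$.
\end{lemma}

\begin{proof}
As in \cite{CL,MW2}, we use the test functions $u_\e=\rho_\e^{1/2}p(G)$, where $\rho_\e=\sqrt{\rho^2+\e}$. Integrating the cross term by parts, we get
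$$
\int_M|\nabla u_\e|^2=\int_M\Bigl(\frac{p^2|\nabla\rho_\e|^2}{4\rho_\e}-pp''\rho^2\rho_\e\Bigr).
$$
As $\e\to0$ this converges to
$$
J=\int_{\{\rho>0\}}\frac{p^2|\nabla\rho|^2}{4\rho}-\int_Mpp''\rho^3,
$$
which is finite by Theorem \ref{stern}. Let us apply to $u_\e$ the inequality \eqref{sp}, and also the inequality \eqref{hardy} on $M\setminus\{o\}$ with $Y=-\nabla G/(2G)$ and $c=1$. In the limit we obtain
\begin{equation}\label{two}
\int_M|\tau|\rho\,p^2\leq(8\log2)J,\qquad \int_M\frac{p^2\rho^3}{4G^2}\leq J .
\end{equation}
With $\psi=p^2$, the inequality \eqref{St} reads
$$
3J+3\int_Mpp''\rho^3-\frac12\int_M|\tau|\rho\,p^2\leq\int_M(2pp''+2p'^2)\rho^3+4\pi\int_0^\infty p^2\,dt .
$$
By the first inequality in \eqref{two},
$$
(3-4\log2)J+\int_M(pp''-2p'^2)\rho^3\leq4\pi\int_0^\infty p^2\,dt .
$$
Since $3-4\log2>\frac15$, the second inequality in \eqref{two} gives \eqref{P}.
\end{proof}

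\begin{lemma}\label{growth}
There is a constant $C_1$ such that for all $S\geq1$
$$
\int_{\{\exp(-S)\leq G\leq1\}}|\nabla\log G|^3\leq C_1S .
$$
\end{lemma}

\begin{proof}
Let us choose a smooth nonincreasing function $q$ on $\R$ with $|q'|\leq\frac1{100}$, equal to $\frac12$ on $(-\infty,S]$ and to $-\frac1{100}$ on $[S+100,\infty)$. For $0<t\leq1$ we set
$$
p(t)=\exp\int_0^{-\log t}q(y)\,dy .
$$
Thus $p(t)=t^{-1/2}$ on $[\exp(-S),1]$, and $p$ is a constant multiple of $t^{1/100}$ near zero. We extend $p$ smoothly to $t\geq1$ by a function that is independent of $S$ and vanishes for $t\geq2$.

For $t\leq1$, with $q$ and $q'$ evaluated at $-\log t$, we have
$$
\frac{p^2}{20t^2}+pp''-2p'^2=\Bigl(\frac1{20}+q'+q-q^2\Bigr)\frac{p^2}{t^2}\geq\frac{p^2}{40t^2}.
$$
Moreover, since $2q-1\leq0$ everywhere and $2q-1<-1$ on $[S+100,\infty)$,
$$
\int_0^1p^2\,dt=\int_0^\infty\exp\Bigl(\int_0^y(2q-1)\Bigr)dy\leq S+101 .
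$$

Let $\zeta:\R\to[0,1]$ be a fixed smooth function that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. We apply \eqref{P} to $\zeta(t/\delta)p(t)$ with small $\delta>0$. By \eqref{CY} and \eqref{flux}, the contribution of $\{\delta\leq G\leq2\delta\}$ to the left-hand side is bounded in absolute value by a constant times
$$
\int_{\{\delta\leq G\leq2\delta\}}\frac{p^2\rho^3}{G^2}\leq C_0\int_\delta^{2\delta}\frac{p^2}{t}\,dt,
$$
which tends to zero with $\delta$. The contributions of $\{G\geq1\}$ and $\{t\geq1\}$ to the two sides do not depend on $S$. Therefore
$$
\frac1{40}\int_{\{G\leq1\}}\frac{p^2\rho^3}{G^2}\leq4\pi(S+101)+C,
$$
with $C$ independent of $S$. On $\{\exp(-S)\leq G\leq1\}$ the integrand equals $|\nabla\log G|^3$, and the lemma follows.
\end{proof}

Let $\theta_j$ equal $1$ on $\{G\geq1\}\cup\{o\}$, equal $1+\frac1j\log G$ on $\{\exp(-j)\leq G\leq1\}$, and vanish elsewhere. These functions are Lipschitz, have compact support and converge to $1$ pointwise. By Lemma \ref{growth},
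$$
\int_M|\nabla\theta_j|^3\leq\frac{C_1}{j^2}\longrightarrow0 .
$$
By Corollary \ref{parab} the metric is flat. This completes the proof of Theorem \ref{main}.

\end{document}
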